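\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newenvironment{tparagr}[1]{\begin{paragr}\textbf{#1.}}{\end{paragr}}

\newcommand{\oo}{$\infty$}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Pf}{\mathcal{P}}
\newcommand{\Dt}[1]{\widetilde{D}_{#1}}
\newcommand{\St}[1]{\widetilde{S}^{#1}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Xt}{\widetilde{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
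\DeclareMathOperator*{\hocolim}{hocolim}

\title{Strict $\infty$-groupoids model exactly the affine homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the homotopy types modelled by strict \oo-groupoids, answering a
question of Ara. The connected ones are the homotopy quotients of simply
connected simplicial abelian groups by affine actions of discrete groups. To
treat an arbitrary realization functor in the sense of Simpson, we classify
these functors: up to equivalence, they correspond to sequences of
nonnegative integers.
\end{abstract}

\maketitle

\section*{Introduction}

This article determines which homotopy types come from strict \oo-groupoids.
We show that they are the \emph{affine} ones: each connected component is a
homotopy quotient of a simply connected simplicial abelian group by a
discrete group acting through affine transformations. We also describe all
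the functorial ways of attaching to a strict \oo-groupoid a space with the
same homotopy groups.

The simply connected case goes back to Grothendieck, who observed in
\cite{PS} that only products of Eilenberg--Mac Lane spaces occur. A proof,
attributed to Loday, appears in the paper \cite{BHClass}, where Brown and
Higgins construct the classifying space of a crossed complex (crossed
complexes and strict \oo-groupoids are equivalent by \cite{BHEquiv}). That
paper also provides classes of examples, such as the spaces with a single
non-trivial higher homotopy group. In order to obtain statements independent
of any particular construction, Simpson \cite{Simpson} introduced
\emph{realization functors}, which are only required to produce the right
homotopy groups. He left aside the question of whether two such functors must
agree. Ara \cite{AraTyp} proved Grothendieck's statement for every
realization functor of strict \oo-groupoids, and raised the general case as
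an open problem (see the introduction and the last section of loc.~cit.). To
our knowledge, it has remained open.

\smallskip

In the presence of a fundamental group, the answer depends on the realization
functor. We construct a realization functor $B_d$ for every sequence
$d = (d_1, d_2, \dots)$ of nonnegative integers. Informally, $B_d$ multiplies
by $d_n$ the Postnikov invariant linking $\pi_n$ to $\pi_{n+1}$. We prove that
every realization functor is equivalent to exactly one $B_d$, and we list the
homotopy types that it models. They are always affine. All affine types are
obtained if and only if $d = (1, 1, \dots)$, which is the case of the
Brown--Higgins classifying space.

We also give a criterion for a given space to be affine, in terms of the
chain complex of its universal cover. The two simpler conditions that come to
mind are not sufficient, whatever the non-trivial fundamental group. Asking
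the universal cover to be a product of Eilenberg--Mac Lane spaces suffices for
$3$-types but not for $4$-types. Asking its Hurewicz maps to split
equivariantly suffices for $4$-types but not for $5$-types.

\smallskip

Our method has points in common with Ara's proof \cite{AraStr} that strict \oo-groupoids are
Grothendieck \oo-groupoids. That proof has two steps. A free strict
\oo-groupoid is first contracted by prescribing one of M\'etayer's cylinders
\cite{Metayer} on its generator. Contractibility and a bound on the dimension
then force the comparison with the weak theory to exist and to be unique.

Following the first step, we use cylinders to contract the $1$-skeleton of a free simply connected
strict \oo-groupoid. This replaces universal covers by chain complexes, in a
functorial way. We then use a Yoneda argument that resembles the second step. A
realization functor sends contractible objects to contractible spaces, so it
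receives a unique morphism from the standard one. It sends the complex $\Z[n]$
to a space with no homotopy above degree $n$, so its comparisons with the
truncation functors are determined by integers. These integers give the
sequence $d$.

The passage from free crossed complexes to chain complexes with operators is
due to Whitehead \cite{Whitehead} and to Brown and Higgins \cite{BHChain}, and
Proposition~\ref{prop:linear} is a form of their result. For the
Brown--Higgins classifying space alone, our description is close to what can
be extracted from these papers and from the study of Postnikov invariants in
\cite{BFG}. The main new points are the classification of realization
functors, the resulting answer for each of them, and the sharp criteria above.

\smallskip

The first section recalls strict \oo-groupoids, cylinders and realization
functors. In the second, we define affine homotopy types and state the main
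theorem. The third section contains the contraction by cylinders. In the
fourth, we construct the functors $B_d$ and reduce the classification to a
problem about chain complexes, which is solved in the fifth. The sixth section
deals with the recognition of affine types. In the last one, we prove the main
theorem and deduce which Grothendieck \oo-groupoids are weakly equivalent to
strict ones.

\smallskip

\noindent\textbf{Notation.}
A space is a simplicial set, and $\Sp$ is the \oo-category of spaces. Two
functors with values in spaces are \emph{equivalent} if they are so as
functors to $\Sp$. If a group $\pi$ acts on a space $Y$, we put
$Y_{h\pi} = E\pi \times_\pi Y$. A complex is a chain complex of abelian groups
in nonnegative degrees. We write $\Lambda[n]$ for the group $\Lambda$ placed in
degree $n$, and $\Z$ for $\Z[0]$.

\section{Strict $\infty$-groupoids and their realization functors}

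\begin{tparagr}{Homotopy groups}
Let $\G$ be the category of strict \oo-groupoids. We follow the conventions of
\cite{AraStr}. An object $G$ of $\G$ has a fundamental groupoid $\Pi_1G$, whose
morphisms are the $1$-arrows modulo the $2$-arrows, a set of components
$\pi_0(G)$, and homotopy groups $\pi_n(G,x)$. A \emph{weak equivalence} is a
morphism inducing bijections on $\pi_0$ and on all homotopy groups. Simply
connected objects are assumed to be non-empty and connected. We write $\Dt{n}$
for the strict \oo-groupoid freely generated by an $n$-arrow, and $\St{n-1}$
for its boundary.
\end{tparagr}

\begin{thm}[Brown--Golasi\'nski, Ara--M\'etayer,
Lafont--M\'etayer--Worytkiewicz]
The category $\G$ has a model structure with these weak equivalences, in which
the morphisms $\St{n-1} \to \Dt{n}$ generate the cofibrations and all objects
are fibrant. The cylinders of $G$ form a functorial path object $\Gamma(G)$.
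\end{thm}

\begin{proof}
See \cite{BG, AM, LMW}, or the account in Section 4 of \cite{AraStr}.
\end{proof}

\begin{tparagr}{Cylinders}\label{par:cyl}
Since $G$ is fibrant, the projections $p_0, p_1 : \Gamma(G) \to G$ are trivial
fibrations. An $n$-arrow of $\Gamma(G)$ is a finite family of arrows of $G$
subject to equations, so $\Gamma$ preserves finite products. An object of
$\Gamma(G)$ is a $1$-arrow $c$ of $G$, with source $p_0(c)$ and target $p_1(c)$.
A $1$-arrow of $\Gamma(G)$ from $c$ to $c'$, with projections $u$ and $v$, is a
$2$-arrow $c' \ast_0 u \to v \ast_0 c$ of $G$.
\end{tparagr}

\begin{thm}[Ara]\label{thm:ara}
The free strict \oo-groupoid on a globular pasting scheme is weakly
contractible. In particular, so are $\Dt{n}$ and
$\Dt{1} \amalg_{\Dt{0}} \Dt{1}$.
\end{thm}

\begin{proof}
See Sections 5 and 6 of \cite{AraStr}.
\end{proof}

\begin{tparagr}{Free resolutions}
We call $G$ \emph{free} if it is the colimit of a sequence
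$G^{(0)} \to G^{(1)} \to \cdots$, where $G^{(0)}$ is a set and $G^{(n)}$ is
obtained from $G^{(n-1)}$ by attaching copies of $\Dt{n}$ along $\St{n-1}$. Such
an attachment does not change the arrows of dimension less than $n$.

Given any $G$, start from its set of objects and attach at stage $n$ one copy
of $\Dt{n}$ for every lifting problem against $G$. This gives a functorial
trivial fibration $QG \to G$, bijective on objects, with $QG$ free.
\end{tparagr}

\begin{tparagr}{Realization functors}
Following \cite[Section 3]{Simpson} and \cite[Section 5]{AraTyp}, a
\emph{realization functor} is a functor $R$ from $\G$ to spaces, together with
\begin{itemize}
\item a natural map $r$ from the objects of $G$ to the vertices of $RG$,
inducing a bijection $\pi_0(G) \to \pi_0(RG)$;
\item natural group isomorphisms
$\zeta_n : \pi_n(G,x) \to \pi_n(RG, r(x))$, for $n \ge 1$.
\end{itemize}
(Using topological spaces makes no difference. Paths are composed in the same
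order as $1$-arrows.) Such a functor preserves weak equivalences. A space is
\emph{modelled via $R$} if it is weakly equivalent to some $RG$. When we speak
of equivalent realization functors, we refer to the underlying functors.

The standard example is the classifying space $B$ of \cite{BHClass}, given by
$(BG)_n = \Hom(\Pi\Delta^n, G)$. Here $\Pi$ is the fundamental strict
\oo-groupoid, or crossed complex, of a skeletal filtration.
\end{tparagr}

\section{Affine homotopy types}

\begin{tparagr}{Augmented complexes}
An \emph{augmented complex} is a complex $V$ with a morphism
$\varepsilon : V \to \Z$. The normalized chain functor $C$, from spaces to
augmented complexes, has a right adjoint $N$. Under the Dold--Kan
correspondence, $N(V)$ is the fibre of $\varepsilon$ over $1$. It is a Kan
complex, stable under the operation $(a,b,c) \mapsto a - b + c$.

Let $\V$ be the category of augmented complexes such that $\varepsilon$
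identifies $H_0(V)$ with $\Z$ and $H_1(V) = 0$. For $V$ in $\V$, the space $N(V)$
is simply connected and $\pi_nN(V) = H_n(V)$ for $n \ge 2$.

Let $\M$ be the category of complexes $M$ with $H_0(M) = H_1(M) = 0$. Every $V$
in $\V$ is non-canonically isomorphic to $\Z \oplus M$, where
$M = \ker\varepsilon$ belongs to $\M$.
\end{tparagr}

\begin{tparagr}{Affine types}
A \emph{$\pi$-complex} is an object of $\V$ with an action of the group $\pi$.
For such a $V$, put
\[ X(\pi, V) = N(V)_{h\pi}. \]
This is a connected Kan complex, with fundamental group $\pi$ and higher
homotopy groups $H_n(V)$. A space is \emph{affine} if each of its components is
weakly equivalent to some $X(\pi,V)$.

This agrees with the definition of the introduction. Choosing a vertex turns
$N(V)$ into a simplicial abelian group on which $g \in \pi$ acts by an affine
map $a \mapsto g_0(a) + b_g$. Conversely, such an action on a simplicial
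abelian group $Y$ comes from the linear action
$(m,a) \mapsto (m, g_0(a) + mb_g)$ on $\Z \times Y$.
\end{tparagr}

\begin{tparagr}{Rescaling}
Let $V$ be a complex. Put $T_1V = V$. For $n \ge 2$, let $T_nV$ be the
subcomplex which is zero below degree $n$, consists of the cycles in degree
$n$, and agrees with $V$ above degree~$n$. Given a sequence $d = (d_n)_{n \ge 1}$
of nonnegative integers, consider
\[
\delta : \bigoplus_{n \ge 2} T_nV \longrightarrow \bigoplus_{n \ge 1} T_nV,
\qquad \delta(a_{(n+1)}) = a_{(n)} - d_n\,a_{(n+1)},
\]
where $a_{(n)}$ denotes $a$ placed in the $n$-th summand. Let $V^d$ be the
cokernel of $\delta$. It is a variant of the Rees construction for the
canonical filtration. The natural maps $j_n : T_nV \to V^d$ are universal for
the relations
\[ j_n|_{T_{n+1}V} = d_n\, j_{n+1}, \qquad n \ge 1. \]
An augmentation of $V$ extends to $V^d$ by zero on the summands of index
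$n \ge 2$, and $(\Z \oplus M)^d = \Z \oplus M^d$. If all the $d_n$ are equal to
$1$, then $j_1$ is an isomorphism.
\end{tparagr}

\begin{lemma}\label{lem:rescale}
The map $\delta$ is injective. For $k \ge 1$, the map $j_k$ induces an
isomorphism $H_k(V) = H_k(T_kV) \to H_k(V^d)$, and $j_1$ induces an isomorphism
on $H_0$.
\end{lemma}

\begin{proof}
If the first non-zero component of an element has index $n+1$, then its image
under $\delta$ has a non-zero component of index $n$. So $\delta$ is injective.
For $k \le 1$, the group $H_k$ of the source of $\delta$ vanishes. For
$k \ge 2$, the map induced by $\delta$ on $H_k$ is
\[
H_k(V)^{k-1} \to H_k(V)^k, \quad
(a_2, \dots, a_k) \mapsto
(a_2,\, a_3 - d_1a_2,\, \dots,\, a_k - d_{k-2}a_{k-1},\, -d_{k-1}a_k).
\]
Its first $k-1$ components form an isomorphism. Hence it is injective and the
last summand maps isomorphically onto its cokernel. We conclude by the long
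exact sequence.
\end{proof}

Thus $V \mapsto V^d$ is an endofunctor of $\V$ preserving quasi-isomorphisms.
We put $N_d(V) = N(V^d)$. Here is the result we are aiming at; its proof is
completed in Section~\ref{sec:main}.

\begin{thm*}
There are realization functors $B_d$, indexed by the sequences $d$ of
nonnegative integers, with the following properties.
\begin{enumerate}
\item Every realization functor is equivalent to exactly one $B_d$. The
classifying space $B$ corresponds to $d = (1, 1, \dots)$.
\item The spaces modelled via $B_d$ are, up to weak equivalence, the disjoint
unions of spaces $X(\pi, V^d)$, where $\pi$ is a group and $V$ a $\pi$-complex.
\item All affine spaces are modelled via $B_d$ if and only if
$d = (1, 1, \dots)$.
\end{enumerate}
\end{thm*}

\section{Free simply connected strict $\infty$-groupoids are affine}

\begin{tparagr}{Linearization}
By a theorem of Bourn \cite{Bourn}, complexes are equivalent to abelian group
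objects of $\G$ (see also Section 4 of \cite{AraTyp}). Let $\nu K$ be the strict
\oo-groupoid associated to a complex $K$. Its homotopy groups are the homology
groups of $K$. The functor $\nu$, with values in $\G$, has a left adjoint
$\lambda$. The group $(\lambda G)_0$ is free on the objects of $G$, and
$H_0(\lambda G)$ is free on $\pi_0(G)$.

The complex $\lambda G$ is naturally augmented. As a functor to augmented
complexes, $\lambda$ is left adjoint to the functor $A$, where $A(V)$ is the
fibre of $\nu(\varepsilon)$ over $1$. If $V$ is in $\V$, then $A(V)$ is simply
connected and $\pi_nA(V) = H_n(V)$ for $n \ge 2$. The complex
$\lambda\Pi\Delta^n$ is the cellular chain complex $C(\Delta^n)$, naturally in
$n$. Hence
\begin{equation}\label{eq:BA}
BA(V) \cong N(V).
\end{equation}
\end{tparagr}

\begin{lemma}\label{lem:reduced}
If $G$ has only one object and one $1$-arrow, then the unit $G \to A\lambda G$
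is an isomorphism.
\end{lemma}

\begin{proof}
By the Eckmann--Hilton argument, $G$ is an abelian group object for $\ast_0$.
So $G = \nu M$, with $M_0 = M_1 = 0$. Consider a morphism $G \to \nu K$. After
subtracting the image of the object, it takes values in the arrows whose
$1$-dimensional source and target are zero. On these arrows, $\ast_0$ is the
addition, so we obtain a homomorphism. Thus
$\Hom(G, \nu K) = K_0 \times \Hom(M,K)$. This means that
$\lambda G = \Z \oplus M$, and $A\lambda G = \nu M$.
\end{proof}

\begin{lemma}\label{lem:cyl}
Let $G$ be free and simply connected, and let $x$ be an object of $G$. There is
a morphism $k : G \to \Gamma(G)$ such that $p_0k$ is the identity and $p_1k$
sends all objects to $x$ and all $1$-arrows to $1_x$.
\end{lemma}

\begin{proof}
For each object $y$, choose a $1$-arrow $c_y : y \to x$. For each generating
$1$-arrow $u : y \to y'$, simple connectedness provides a $2$-arrow
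$c_{y'} \ast_0 u \to c_y$. By paragraph~\ref{par:cyl}, this is a $1$-arrow of
$\Gamma(G)$ from $c_y$ to $c_{y'}$, with projections $u$ and $1_x$. Since
$G^{(1)}$ is a free groupoid, these cylinders define a morphism
$G^{(1)} \to \Gamma(G)$. Its composite with $p_0$ is the inclusion, and its
composite with $p_1$ is constant. Now $G^{(1)} \to G$ is a cofibration and
$p_0$ is a trivial fibration, so this morphism extends to a section $k$ of
$p_0$.
\end{proof}

\begin{prop}\label{prop:linear}
If $G$ is free and simply connected, then $\lambda G$ belongs to $\V$ and the
unit $G \to A\lambda G$ is a weak equivalence.
\end{prop}

\begin{proof}
Take $x$ and $k$ as in the previous lemma. Let $i : G' \to G$ be the inclusion
of the subobject formed by $x$ and the arrows whose $1$-dimensional source and
target are $1_x$. Then $p_1k = iq$ for some $q : G \to G'$. As $p_0k$ is the
identity, $k$ is a weak equivalence, and hence so is $iq$.

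We claim that $\lambda(iq)$ is a quasi-isomorphism. Put $K = \lambda G$. Since
$\Gamma$ preserves finite products, $\Gamma(\nu K)$ is an abelian group object,
say $\nu K'$. Its projections come from quasi-isomorphisms
$p_0, p_1 : K' \to K$. The composite $G \to \Gamma(G) \to \Gamma(\nu K)$ is
adjoint to a morphism $\bar k : K \to K'$ such that $p_0\bar k$ is the identity
and $p_1\bar k = \lambda(iq)$. The claim follows.

For $n \ge 1$, the units give a commutative diagram
\[
\xymatrix{
\pi_n(G,x) \ar[r]^{q} \ar[d] & \pi_n(G',x) \ar[r]^{i} \ar[d] &
\pi_n(G,x) \ar[d] \\
H_n(\lambda G) \ar[r] & H_n(\lambda G') \ar[r] & H_n(\lambda G).
}
\]
Both horizontal composites are bijective, and so is the middle vertical map by
Lemma~\ref{lem:reduced}. The outer vertical map is therefore injective, by the
left square, and surjective, by the right one. Finally,
$H_0(\lambda G) = \Z$ because $G$ is connected.
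\end{proof}

\begin{coro}\label{cor:counit}
If $V$ is in $\V$ and $G \to A(V)$ is a weak equivalence, then the induced
morphism $\lambda QG \to V$ is a quasi-isomorphism.
\end{coro}

\begin{proof}
Apply two out of three to $QG \to A\lambda QG \to A(V)$.
\end{proof}

\section{Realization functors are determined by augmented complexes}

\begin{tparagr}{Universal covers}
For an object $x$ of $G$, put
\[ \Gt_x = G \times_{\Pi_1G} (\Pi_1G/x). \]
An object of $\Gt_x$ is a pair $(y,\gamma)$, where $\gamma : y \to x$ is a
morphism of $\Pi_1G$. We write $\tilde x = (x, 1_x)$. The strict \oo-groupoid
$\Gt_x$ is simply connected, and its projection to $G$ induces isomorphisms on
$\pi_n$ for $n \ge 2$. It is functorial in $x \in \Pi_1G$ and natural in $G$. By
Proposition~\ref{prop:linear}, we obtain a functor
\[ \Pi_1G \to \V, \qquad x \mapsto V_x(G) = \lambda Q\Gt_x. \]
\end{tparagr}

\begin{tparagr}{The functors $B_d$}
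For a functor $F$ from $\V$ to spaces, the Bousfield--Kan formula defines a
functor $F^\natural$ on $\G$ by
\[ F^\natural(G) = \hocolim_{x \in \Pi_1G} F(V_x(G)). \]
Equivalent functors $F$ give equivalent functors $F^\natural$. We set
$B_d = (N_d)^\natural$.
\end{tparagr}

\begin{prop}\label{prop:Bd}
The functor $B_d$ is a realization functor, and $B_dA$ is equivalent to $N_d$.
\end{prop}

\begin{proof}
The object $\tilde x$ gives an element of augmentation $1$ in $V_x(G)_0$, hence
a vertex $r(x)$ of $B_dG$, naturally in $(G,x)$. The projection from $B_dG$ to
the nerve of $\Pi_1G$ has homotopy fibre $N_d(V_x(G))$ over $x$. This fibre is
simply connected, which gives the required bijection on $\pi_0$ and the
isomorphism $\zeta_1$. For $n \ge 2$, Proposition~\ref{prop:linear} and
Lemma~\ref{lem:rescale} give natural isomorphisms
\[
\pi_n(G,x) \cong H_n(V_x(G)) \cong H_n(V_x(G)^d) \cong \pi_n(B_dG, r(x)).
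\]

If $G = A(V)$, then $\Pi_1G$ is contractible and the projections $\Gt_x \to G$
are isomorphisms. We thus have natural maps
$B_dG \to N_d(\lambda QG) \to N_d(V)$. The first is a weak equivalence, and so
is the second by Corollary~\ref{cor:counit}.
\end{proof}

\begin{tparagr}{Realizing arrows}
Let $R$ be a realization functor. A $1$-arrow $u : x \to y$ of $G$ is a
morphism $\Dt{1} \to G$. By Theorem~\ref{thm:ara}, the space $R\Dt{1}$ is weakly
contractible, so it contains a unique class of paths from the first object to
the second. Let $\theta(u)$ be the image of this class in $RG$. The same
theorem, applied to $\Dt{2}$ and to $\Dt{1} \amalg_{\Dt{0}} \Dt{1}$, shows that
$\theta(u)$ only depends on the class of $u$ and is compatible with composition.
We get a natural functor $\theta : \Pi_1G \to \Pi_1RG$.
\end{tparagr}

\begin{lemma}\label{lem:theta}
On fundamental groups, $\theta$ coincides with $\zeta_1$.
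\end{lemma}

\begin{proof}
Regard groups as one-object groupoids. Each $g \in \pi_1(G,x)$ comes from a
morphism $\Z \to G$. By naturality, there is an integer $e$, independent of $G$
and $g$, such that $\zeta_1^{-1}\theta(g) = g^e$.

Let $H$ be a free group of rank two and $g$ one of its generators. Take
$G = H \times \Dt{1}$, and let $u : 0 \to 1$ be the arrow coming from $\Dt{1}$.
Identify with $H$ the fundamental groups of $G$ at $0$ and $1$, and through
$\zeta_1$ those of $RG$. Conjugation by $\theta(u)$ becomes an automorphism
$\tau$ of $H$. The projection $G \to H$ sends $u$ to the identity, so $\tau$ is
the identity by naturality. There is a second morphism $G \to H$, which is the
identity over $0$, is conjugation by $g$ over $1$, and sends $u$ to $g$.
Naturality now shows that conjugation by $g$ and by $g^e$ agree. Hence $e = 1$.
\end{proof}

\begin{prop}\label{prop:reduction}
Every realization functor $R$ is equivalent to $(RA)^\natural$.
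\end{prop}

\begin{proof}
The projections and the units give natural maps
\[
RG \longleftarrow \hocolim_{x \in \Pi_1G} R(Q\Gt_x) \longrightarrow
(RA)^\natural(G).
\]
The right one is a weak equivalence by Proposition~\ref{prop:linear}. The
middle space maps to the nerve of $\Pi_1G$ with simply connected homotopy
fibres $R(Q\Gt_x)$. So the left map is bijective on $\pi_0$ and on $\pi_n$ for
$n \ge 2$.

It remains to treat $\pi_1$. The fundamental group of the middle space at
$r(\tilde x)$ is $\pi_1(G,x)$. An element $\gamma$ is represented by the edge
over $\gamma$ from $r(\tilde x)$ to $r(x,\gamma)$, followed by any path in
$R(Q\Gt_x)$ back to $r(\tilde x)$. The edge becomes constant in $RG$. For the
path we may take $\theta(w)$, where $w : (x,\gamma) \to \tilde x$ is a $1$-arrow
of $Q\Gt_x$. The image of $w$ in $\Pi_1G$ is $\gamma$, so our loop is sent to
$\theta(\gamma)$. We conclude by Lemma~\ref{lem:theta}.
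\end{proof}

\section{Realizations of augmented complexes}\label{sec:class}

In this section, all constructions are understood in the \oo-categorical
sense.

\begin{tparagr}{Affine realizations}
An \emph{affine realization} is a functor $F : \V \to \Sp$ which inverts
quasi-isomorphisms, takes simply connected values, and admits isomorphisms
\[ \pi_nF(\Z \oplus M) \cong H_n(M), \qquad n \ge 2, \]
natural in $M \in \M$. The functors $N_d$ are affine realizations, and so is
$RA$ for every realization functor $R$.

The space $F(\Z)$ is contractible. Products in $\V$ are fibre products over
$\Z$, and every object is isomorphic to some $\Z \oplus M$. By looking at
homotopy groups, we see that $F$ preserves finite products.
\end{tparagr}

\begin{lemma}\label{lem:alpha}
If $F$ is an affine realization, the space of morphisms $\alpha : N \to F$ is
contractible.
\end{lemma}

\begin{proof}
Consider the simplicial model category of simplicial abelian groups over $\Z$.
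Through the Dold--Kan correspondence, $\V$ is a full subcategory stable under
weak equivalences, so its localization is full in the associated
\oo-category. The object $\Z$ is cofibrant, all objects are fibrant, and the
mapping space from $\Z$ to $V$ is $N(V)$. Thus $N$ is corepresented by $\Z$ in
the localization of $\V$. By the Yoneda lemma, the space in question is
$F(\Z)$.
\end{proof}

\begin{tparagr}{The linear part}
Let $\D$ be the localization of $\M$ at the quasi-isomorphisms. It is the full
subcategory of the derived \oo-category of $\Z$ on the objects with homology
in degrees at least $2$. In particular, it is additive. Let $\Pf$ be the
\oo-category of functors $\D \to \Sp$ preserving finite products. Since $\D$ is
additive, $\Omega^\infty$ identifies $\Pf$ with the \oo-category of
product-preserving functors from $\D$ to connective spectra
\cite[Section 2]{GGN}. Hence $\Pf$ is additive and its colimits are computed
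objectwise in spectra.

An affine realization $F$ has a \emph{linear part} $F_\ast$ in $\Pf$, given by
$F_\ast(M) = F(\Z \oplus M)$. Regarding complexes as connective spectra, we can
also view the truncations $T_n$ as objects of $\Pf$. We have $N_\ast = T_1$. By
Lemma~\ref{lem:rescale}, $(N_d)_\ast$ is the cofibre of
$\delta : \bigoplus_{n \ge 2} T_n \to \bigoplus_{n \ge 1} T_n$.
\end{tparagr}

\begin{lemma}\label{lem:rigid}
Let $F$ be an affine realization and $n \ge 2$. The group of homotopy classes
of morphisms $T_n \to F_\ast$ is infinite cyclic. A morphism is a generator if
and only if it induces an isomorphism on $\pi_n$ for every $M$.
\end{lemma}

\begin{proof}
Let $h_n \in \Pf$ be the functor corepresented by $\Z[n]$. Its value at $M$ is
the spectrum $(T_nM)[-n]$, so $T_n = \Sigma^n h_n$. The Yoneda lemma gives
\[ \Map_{\Pf}(T_n, F_\ast) \simeq \Omega^n F_\ast(\Z[n]). \]
The space $F_\ast(\Z[n])$ is a $K(\Z,n)$, so the right-hand side is the discrete
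group $\Z$. The integer attached to a morphism is its degree on $\pi_n$ at
$M = \Z[n]$. Every class in $H_n(M)$ comes from a morphism $\Z[n] \to M$. So, by
naturality, the induced map $H_n(M) \to \pi_nF_\ast(M) \cong H_n(M)$ is
multiplication by this integer for all $M$.
\end{proof}

\begin{lemma}\label{lem:torsor}
Two affine realizations $F$ and $F'$ are equivalent as soon as the morphisms
$\alpha_\ast : N_\ast \to F_\ast$ and $\alpha'_\ast : N_\ast \to F'_\ast$ are
equivalent as objects of $\Pf$ under $N_\ast$.
\end{lemma}

\begin{proof}
We recover $F$ from $\alpha_\ast$, using that $V$ is a torsor under
$M = \ker\varepsilon$. Define simplicial objects of $\V$, natural in $V$, by
\[
E_k = V \times_\Z \cdots \times_\Z V \quad (k+1 \text{ factors}),
\qquad W_k = \Z \oplus M^{\oplus k}.
\]
The first is the \v{C}ech nerve of $V \to \Z$, and the second comes from the bar
construction of $M$. There is a natural simplicial map
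\[
E_\bullet \to W_\bullet, \qquad
(v_0, \dots, v_k) \mapsto (\varepsilon v_0,\, v_1 - v_0, \dots, v_k - v_{k-1}).
\]
Each vertex of $[k]$ induces an isomorphism $E_k \to W_k \times_\Z V$. Since $F$
preserves finite products, the squares of the transformation
$F(E_\bullet) \to F(W_\bullet)$ associated to vertices are cartesian. By the
pasting law, so are all its squares. Descent for spaces
\cite[Theorem 6.1.3.9]{HTT} then gives
\[
F(V) \simeq F(W_0) \times_{|F(W_\bullet)|} |F(E_\bullet)|,
\]
where the bars denote colimits over $\Delta^{\mathrm{op}}$.

The space $|F(E_\bullet)|$ is contractible, since $F(E_\bullet)$ is the \v{C}ech
nerve of a non-empty space. The same holds for $N$, so $\alpha$ induces an
equivalence $|N(E_\bullet)| \to |F(E_\bullet)|$. Therefore $F(V)$ is, naturally in
$V$, the fibre product of the diagram
\[
F_\ast(0) \longrightarrow |F_\ast(M^{\oplus\bullet})|
\xleftarrow{\ \alpha_\ast\ } |N_\ast(M^{\oplus\bullet})|
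\longleftarrow |N(E_\bullet)|,
\]
in which the two arrows on the right are composed. This diagram of functors of
$V$ only involves $F$ through $\alpha_\ast$.
\end{proof}

\begin{thm}\label{thm:affreal}
Every affine realization is equivalent to $N_d$ for exactly one sequence $d$
of nonnegative integers.
\end{thm}

\begin{proof}
Let $F$ be an affine realization and put
$\varphi_1 = \alpha_\ast : T_1 \to F_\ast$. Suppose $\varphi_n : T_n \to F_\ast$
defined. By Lemma~\ref{lem:rigid}, there are a generator
$\varphi_{n+1} : T_{n+1} \to F_\ast$ and an integer $d_n \ge 0$ such that
\begin{equation}\label{eq:dn}
\varphi_n|_{T_{n+1}} \simeq d_n\,\varphi_{n+1}.
\end{equation}
The morphism $\alpha$ is unique by Lemma~\ref{lem:alpha}, and generators are
unique up to sign. Hence the sequence $d$ only depends on the equivalence class
of $F$.

By \eqref{eq:dn}, the composite of $\delta$ with
$(\varphi_n) : \bigoplus_{n \ge 1} T_n \to F_\ast$ is null. We obtain a morphism
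$\varphi : (N_d)_\ast \to F_\ast$ such that $\varphi j_n \simeq \varphi_n$ for all
$n \ge 1$. For $k \ge 2$, both $j_k$ and $\varphi_k$ induce isomorphisms on
$\pi_k$, by Lemmas~\ref{lem:rescale} and~\ref{lem:rigid}. Thus $\varphi$ is an
equivalence. The canonical morphism $N \to N_d$ is induced by $j_1$, and
$\varphi j_1 \simeq \alpha_\ast$. Lemma~\ref{lem:torsor} now shows that $F$ is
equivalent to $N_d$.

For uniqueness, apply the construction to $F = N_d$. We can take
$\varphi_n = j_n$, by Lemmas~\ref{lem:rescale} and~\ref{lem:rigid}, and the
sequence we find is $d$ itself.
\end{proof}

\section{Recognizing affine homotopy types}

In this section, $X$ is a connected space with fundamental group $\pi$ and
universal cover $\Xt$. The chain complex $C(\Xt)$ is a $\pi$-complex. For
$n \ge 2$, we write $\eta_n : \pi_n(X) \to H_n(\Xt)$ for the Hurewicz map. The
following criterion is an equivariant form of Moore's characterization of
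products of Eilenberg--Mac Lane spaces.

\begin{prop}\label{prop:criterion}
The following conditions are equivalent:
\begin{enumerate}
\item $X$ is affine;
\item there is an equivariant weak equivalence $\Xt \to N(V)$ for some
$\pi$-complex $V$;
\item there is a morphism of $\pi$-complexes $\rho : C(\Xt) \to V$ such that
$H_n(\rho) \circ \eta_n$ is bijective for all $n \ge 2$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $X$ affine. Since $X(\pi', V)$ is a Kan complex, there is an actual weak
equivalence $X \to X(\pi',V)$, for some $\pi'$ and $V$. Identify $\pi'$ with
$\pi$ by this map. Lifting it to universal covers gives an equivariant weak
equivalence $\Xt \to E\pi \times N(V) \to N(V)$. Conversely, (2) implies
$X \simeq \Xt_{h\pi} \simeq X(\pi,V)$. Finally, equivariant maps $\Xt \to N(V)$
correspond by adjunction to morphisms $\rho$, and the map induced on $\pi_n$ is
$H_n(\rho) \circ \eta_n$.
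\end{proof}

\begin{coro}\label{cor:split}\
\begin{enumerate}
\item If $X$ is affine, then $\Xt$ is weakly equivalent to a product of
Eilenberg--Mac Lane spaces and every $\eta_n$ has a $\Z\pi$-linear retraction.
\item Let $X$ be an $n$-type, $n \ge 2$. If $\eta_i$ is bijective for
$2 \le i < n$ and $\eta_n$ has a $\Z\pi$-linear retraction, then $X$ is affine.
\end{enumerate}
\end{coro}

\begin{proof}
The first point follows from the proposition, as $N(V)$ underlies a simplicial
abelian group. For the second, truncate $C(\Xt)$ by putting zero above degree
$n$ and the quotient by the boundaries in degree $n$. This last module contains
$H_n(\Xt)$. Dividing it by the kernel of the retraction gives a $\pi$-complex
$V$ satisfying condition (3).
\end{proof}

\begin{lemma}\label{lem:extension}
Let $Z$ be a simply connected Kan complex with an action of $\pi$, such that
$Z_{h\pi}$ is affine. For all pointed spaces $S$ and $S'$, every equivariant map
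$E\pi \times (S \vee S') \to Z$ extends equivariantly to
$E\pi \times S \times S'$.
\end{lemma}

\begin{proof}
Use the model structure on $\pi$-spaces whose weak equivalences and fibrations
are those of the underlying spaces. We are extending along a cofibration
between cofibrant objects, so the property only depends on the weak
equivalence class of the fibrant object $Z$. By
Proposition~\ref{prop:criterion}, we may assume $Z = N(V)$. Then $f$ is extended
by
\[ (e, s, s') \mapsto f(e,s,\ast) - f(e,\ast,\ast) + f(e,\ast,s'). \qedhere \]
\end{proof}

\begin{tparagr}{Two examples}\label{par:examples}
Let $\pi$ be any non-trivial group. Choose a prime $p$, dividing the order of
$\pi$ if $\pi$ is finite. Let $(\Lambda, q)$ be either $(\Z, 4)$ or $(\Z/p, 5)$,
and put
\[ Y = K(\Z,2) \times K(\Lambda,2), \]
with fundamental classes $\iota$ and $\iota'$. Choose a map $c : Y \to K(\Z,q)$
factoring through the smash product of the two factors. We ask that it
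represent $\iota \times \iota'$ if $q = 4$, and $\iota \times \beta\iota'$ if
$q = 5$, where $\beta$ is the integral Bockstein. Let
$\epsilon : \Z\pi \to \Z$ be the augmentation and $I$ its kernel. Put
\[ Z_q = \{ (y,v) \in Y \times K(\Z\pi, q) \mid \epsilon(v) = c(y) \}, \]
with $\pi$ acting on $v$ by left multiplication, and $X_q = (Z_q)_{h\pi}$. As a
space, $Z_q$ is isomorphic to $Y \times K(I,q)$. So $X_q$ is a $q$-type with
fundamental group $\pi$, whose universal cover is weakly equivalent to a
product of Eilenberg--Mac Lane spaces.
\end{tparagr}

\begin{lemma}\label{lem:nonaffine}
The spaces $X_4$ and $X_5$ are not affine.
\end{lemma}

\begin{proof}
Let $S = S^2$. Let $S'$ be $S^2$ if $q = 4$, and the Moore space
$S^2 \cup_p e^3$ if $q = 5$. The fundamental classes give a map
$j : S \times S' \to Y$. For every abelian group $L$, we have
$\widetilde H^q(S \wedge S'; L) = L \otimes \Lambda$. The map $cj$ vanishes on
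$S \vee S'$ and represents a generator of
$\widetilde H^q(S \wedge S'; \Z) = \Lambda$.

Suppose $X_q$ affine. By Lemma~\ref{lem:extension}, the equivariant map
\[ E\pi \times (S \vee S') \to Z_q, \qquad (e,s) \mapsto (j(s), 0), \]
extends to an equivariant map $(f,v)$ on $E\pi \times S \times S'$. Let
$(f_g, v_g)$ be its restriction to the vertex $g$ of $E\pi$. Each $v_g$ defines a
class in $\widetilde H^q(S \wedge S'; \Z\pi)$, which is the group ring
$\Lambda\pi$. These classes are all equal because $E\pi$ is connected, and
$v_g = gv_1$. So $[v_1]$ is an invariant element of $\Lambda\pi$.

The augmentation of $[v_1]$ is the class of $cf_1$. The maps $f_1$ and $j$ agree
on $S \vee S'$. They are homotopic relative to it, because $Y$ is a $2$-type and
the pair $(S \times S', S \vee S')$ is $3$-connected. Thus the augmentation of
$[v_1]$ generates $\Lambda$.

But an invariant element of $\Lambda\pi$ is zero if $\pi$ is infinite, and has
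augmentation in $|\pi|\Lambda \neq \Lambda$ if $\pi$ is finite. This is a
contradiction.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $\pi$ be a non-trivial group, and consider connected spaces with
fundamental group $\pi$.
\begin{enumerate}
\item A $3$-type is affine if and only if its universal cover is weakly
equivalent to a product of Eilenberg--Mac Lane spaces. This fails for
$4$-types.
\item A $4$-type is affine if and only if all the maps $\eta_n$ have
$\Z\pi$-linear retractions. This fails for $5$-types.
\end{enumerate}
\end{thm}

\begin{proof}
Both conditions are necessary by Corollary~\ref{cor:split}. By the Hurewicz
theorem, $\eta_2$ is bijective and $\eta_3$ is surjective. Either condition
makes $\eta_3$ injective, so the two sufficiency statements follow from the
same corollary.

The space $X_4$ shows that the first statement fails for $4$-types. For the
second, it remains to check that the maps $\eta_n$ of $X_5$ have equivariant
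retractions. Only $n = 5$ needs an argument. The second projection induces an
equivariant map $H_5(Z_5) \to \Z\pi$, whose composite with $\eta_5$ is the
inclusion of $I$. Its composite with $\epsilon$ factors through
$c_\ast : H_5(Y) \to \Z$, which is zero because $c$ is a torsion class. So it
takes values in $I$ and is the required retraction.
\end{proof}

\section{Strict $\infty$-groupoids model exactly the affine homotopy types}
\label{sec:main}

\begin{thm}\label{thm:main}\
\begin{enumerate}
\item Every realization functor is equivalent to exactly one $B_d$. The
classifying space $B$ corresponds to $d = (1, 1, \dots)$.
\item The spaces modelled via $B_d$ are, up to weak equivalence, the disjoint
unions of spaces $X(\pi, V^d)$, where $\pi$ is a group and $V$ a $\pi$-complex.
\item All affine spaces are modelled via $B_d$ if and only if
$d = (1, 1, \dots)$.
\end{enumerate}
In particular, a space is modelled via some realization functor if and only if
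it is modelled via $B$, if and only if it is affine.
\end{thm}

\begin{proof}
(1) Let $R$ be a realization functor. By Theorem~\ref{thm:affreal}, we have
$RA \simeq N_d$ for some $d$. Then $R \simeq (RA)^\natural \simeq B_d$ by
Proposition~\ref{prop:reduction}. If $B_d \simeq B_{d'}$, then
$N_d \simeq N_{d'}$ by Proposition~\ref{prop:Bd}, so $d = d'$. The assertion about
$B$ follows from \eqref{eq:BA}.

(2) The functor $B_d$ commutes with disjoint unions. If $G$ is connected, with
$\pi = \pi_1(G,x)$, the inclusion of $\pi$ in $\Pi_1G$ is an equivalence. Hence
$B_dG \simeq X(\pi, V_x(G)^d)$.

Conversely, let $V$ be a $\pi$-complex. Let $E$ be the groupoid with set of
objects $\pi$ and exactly one arrow between any two objects. The group $\pi$
acts freely on the simply connected strict \oo-groupoid $A(V) \times E$. The
quotient $G$ therefore has fundamental group $\pi$, and $\Gt_x$ is equivariantly
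isomorphic to $A(V) \times E$. By Corollary~\ref{cor:counit}, the projection to
$A(V)$ induces an equivariant quasi-isomorphism $V_x(G) \to V$. Thus
$B_dG \simeq X(\pi, V^d)$.

(3) If $d = (1,1,\dots)$, then $V^d \cong V$ and (2) applies. Suppose that
$d_n \neq 1$ for some $n$. Let $X$ be the principal $K(\Z, n+1)$-fibration over
the torus of dimension $n+2$ classified by a generator of its top cohomology.
It is affine by Corollary~\ref{cor:split}. The transgression from $H_{n+2}$ of
the torus to $H_{n+1}$ of the fibre is bijective, so the Hurewicz map
$\pi_{n+1}(X) \to H_{n+1}(X)$ is zero.

Assume that $X \simeq X(\pi, V^d)$. Then $H_{n+1}(V) = \Z$, with trivial action.
Consider the map $T_{n+1}V \to (\Z/d_n)[n+1]$ sending a cycle of degree $n+1$ to
its class modulo $d_n$, and the zero map on the other $T_mV$. These maps
satisfy the relations defining $V^d$. They give a $\pi$-invariant morphism
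$V^d \to (\Z/d_n)[n+1]$, which is surjective on $H_{n+1}$. We obtain a map
$X \to K(\Z/d_n, n+1)$ which is non-zero on $\pi_{n+1}$. This contradicts the
vanishing of the Hurewicz map.
\end{proof}

\begin{tparagr}{Grothendieck \oo-groupoids}
We end by returning to the functor of \cite{AraStr}, using the terminology of
that paper. Let $\mathsf{C}$ be a coherator, and let $\widetilde\Theta$ be the
category of free strict \oo-groupoids on globular pasting schemes. Ara proves
that there is a unique globular functor $\mathsf{C} \to \widetilde\Theta$. It
induces a fully faithful functor $i$ from $\G$ to the \oo-groupoids of type
$\mathsf{C}$.

The disks, with their cell structure by hemispheres, make the category of
CW-complexes and cellular maps a contractible globular extension. Indeed,
globular sums of disks are contractible, and a continuous lifting of an
admissible pair is cellular for dimension reasons. Choose a globular functor
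$j$ from $\mathsf{C}$ to this extension. The fundamental \oo-groupoid
$\Pi_\infty X$ of a CW-complex $X$ sends $T$ to the set of continuous maps
$jT \to X$.
\end{tparagr}

\begin{coro}
An \oo-groupoid of type $\mathsf{C}$ is weakly equivalent to some $iG$ if and
only if it is weakly equivalent to $\Pi_\infty X$ for some CW-complex $X$ of
affine homotopy type.
\end{coro}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to connect $iG$ to $\Pi_\infty X$ by weak
equivalences, where $X$ is the geometric realization of $BG$. The functor $\Pi$
sends the $n$-disk to $\Dt{n}$ \cite{Brown} and preserves globular sums. So
$\Pi j$ is a globular functor with values in $\widetilde\Theta$, and by
uniqueness it is the one defining $i$.

Let $P \subset \Pi_\infty X$ be the sub-\oo-groupoid of cellular maps. The
inclusion is a weak equivalence by cellular approximation. Applying $\Pi$ to
cellular maps, and composing with the counit $\Pi X \to G$, gives a morphism
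$P \to iG$. On components and homotopy groups, it induces the isomorphisms
$\pi_n(X) \cong \pi_n(G)$ of \cite{BHClass}.
\end{proof}

\begin{rem}
The corollary does not use the homotopy hypothesis, of which a proof was
recently given in \cite{OpenAI}.
\end{rem}

\end{document}
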